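\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\mysubpara}[1]{\par\vspace{0.3\baselineskip}\noindent\textbf{#1}\hspace{0.8em}}
\newtheorem{openproblem}{Open Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\dil}{\mathrm{dil}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ddim}{\mathrm{dim}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}

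\title{The Approximability of Minimum Dilation Graph Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{minimum dilation graph augmentation} we are given a graph on $n$ points of a metric space, and we may add $k$ edges to make its dilation as small as possible. The best known approximation ratio is $O(k)$. The minimum dilation tree, which is a special case, has been regarded as the obstacle to a better ratio, and it was recently shown to admit a sublinear approximation in the Euclidean plane.

We prove that the ratio $O(k)$ is nevertheless optimal, already in the plane: there is no $o(k)$-approximation unless $\mathrm{FPT}=\mathrm{W}[1]$. Even completing a set of paths in the plane to a spanning tree of minimum dilation is NP-hard to approximate within $n^{1-\eps}$. We then determine, up to a logarithmic factor, what a slightly larger budget buys. With $(1+\eps)k$ edges we obtain ratio $O(\eps^{-1}\log\eps^{-1})$ in the plane and in every doubling metric, while ratio $c/\eps$ is NP-hard for a constant $c>0$. In general metrics we obtain ratio $O(\eps^{-1}\log k)$, and we show that no constant ratio is possible with $O(k)$ edges unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
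\end{abstract}

\section{Introduction}

Networks are improved more often than they are built from nothing. If the purpose of a network is to keep detours short, then the basic planning question is where a few new links help most. Formally, let $G$ be a graph on a set $V$ of $n$ points with a metric $\dist$, in which every edge is as long as the distance between its endpoints. The dilation of $G$ is the largest ratio $\dist_G(u,v)/\dist(u,v)$ of a shortest path distance to the corresponding metric distance. \emph{Minimum dilation graph augmentation} asks for $k$ new edges that minimize the dilation of the resulting graph.

This problem is on the list of open problems in the book of Narasimhan and Smid~\cite{NS07}. Gudmundsson and Wong~\cite{GW22} gave the first guarantee for general $k$, an $O(k)$-approximation. Buchin, Buchin, Gudmundsson and Wong~\cite{BBGW24} identified an obstacle to doing better. If $G$ has no edges and $k=n-1$, then the problem is Eppstein's minimum dilation tree problem~\cite{Epp00}, for which only a linear ratio was known. De Berg, Conradi, Kramer, Nusser and Wong~\cite{dBCKNW26} have now removed this obstacle in the Euclidean plane, with an $\tilde O(n^{14/15})$-approximation for trees. This brings back the general question.

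\begin{openproblem}\label{op:sublinear}
Is there an $o(k)$-approximation for minimum dilation graph augmentation, at least in the Euclidean plane?
\end{openproblem}

One may also relax the budget. An \emph{$(f,g)$-bicriteria approximation} adds at most $fk$ edges and comes within a factor $g$ of the best dilation attainable with $k$ edges. A greedy algorithm achieves $(2(2k)^{1/r},2r)$ for every $r\ge1$, and $(h(k),2-\eps)$ is W[1]-hard for every computable $h$~\cite{BBGW24}. The greedy guarantee always has $f>2$, and it has $g=\Omega(\log k)$ when $f$ is constant. The authors of~\cite{BBGW24} ask the following.

\begin{openproblem}\label{op:tradeoff}
Which ratio is attainable when $1<f<2$? Can the trade-off of the greedy algorithm be improved?
\end{openproblem}

\subsection{Our contribution}

We answer Open Problem~\ref{op:sublinear} in the negative. The ratio of Gudmundsson and Wong is optimal up to a constant factor, and $\ell$ additional edges cannot bring it below $\Omega(k/\ell)$.

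\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $c>0$ such that the following holds even for connected graphs in the Euclidean plane.
\begin{enumerate}[label=(\alph*),nosep]
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $\alpha(k)$-approximation with running time $h(k)n^{O(1)}$, for any computable functions $h$ and $\alpha(k)=o(k)$.
\item For every fixed $\beta\in(0,1)$, it is NP-hard to achieve ratio $ck^{1-\beta}$ with $k+k^\beta$ edges.
\item For every fixed $\eps\in(0,c]$, it is NP-hard to achieve ratio $c/\eps$ with $(1+\eps)k$ edges.
\end{enumerate}
\end{theorem}

The sublinear ratio for trees in~\cite{dBCKNW26} does not even survive prescribing some edges of the tree.

\begin{theorem}\label{thm:tree}
Let $\eps>0$ be fixed. Given a vertex-disjoint union of paths on $n$ points in the plane, it is NP-hard to approximate the minimum dilation of a spanning tree containing these paths within a factor $n^{1-\eps}$.
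\end{theorem}

On the positive side, we match Theorem~\ref{thm:main} up to a logarithmic factor for every number of additional edges.

\begin{theorem}\label{thm:alg}
Let $0\le\ell\le k$ be an integer. With $k+\ell$ edges, one can achieve in polynomial time
\begin{enumerate}[label=(\alph*),nosep]
\item ratio $O\bigl(\frac{k}{\ell+1}\log(\ell+2)\bigr)$ in every metric, and
\item ratio $O\bigl(\frac{k}{\ell}(\ddim+\log\frac{2k}{\ell})\bigr)$ in metrics of doubling dimension at most $\ddim$, if $\ell\ge1$.
\end{enumerate}
In particular, in $\mathbb R^d$ for fixed $d$ there is a $(1+\eps,O(\eps^{-1}\log\eps^{-1}))$-bicriteria approximation for every $\eps\in(0,1/2]$.
\end{theorem}

To our knowledge, part (b) gives the first guarantee in which both factors are constant, even in the plane. Such a guarantee needs some restriction on the metric.

\begin{theorem}\label{thm:general}
In general metrics there is no polynomial-time $(g,g)$-bicriteria approximation for any constant $g$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. There is none for $g=\log^{1/4}n$ unless NP has randomized quasi-polynomial time algorithms.
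\end{theorem}

Together, these theorems answer the first half of Open Problem~\ref{op:tradeoff} up to a logarithmic factor. As for the second half, the greedy trade-off can be beaten in doubling metrics, whereas in general metrics its logarithm can at best be replaced by a smaller power of a logarithm.

\subsection{Other related work}

\mysubpara{A single edge.} Farshi, Giannopoulos and Gudmundsson~\cite{FGG08} and Wulff-Nilsen~\cite{WN10} give efficient algorithms for $k=1$. Repeatedly adding the best single edge can lose a factor $\Omega(2^k)$~\cite{GW22}.

\mysubpara{Exact solutions.} The problem is NP-hard in the plane even if $G$ has no edges~\cite{CHL08,GKKKM10}. Banik et al.~\cite{BFGIJS25} study its parameterized complexity and show, among other results, that it is W[2]-hard in $k$. For average dilation, Har-Peled and Robson~\cite{HR25} give an $O(k)$-approximation.

\mysubpara{Sparse spanners.} Aronov et al.~\cite{ABC08} show that $n$ points in the plane always admit a graph with $n-1+\ell$ edges and dilation $O(n/(\ell+1))$. Theorem~\ref{thm:alg} can be read as a version of this bound for an arbitrary initial graph, measured against the optimum of the instance.

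\mysubpara{Hardness of spanners.} Dinitz, Kortsarz and Raz~\cite{DKR16} prove hardness of finding the sparsest spanner of a graph with a prescribed stretch, by sampling label cover instances of large girth. Theorem~\ref{thm:general} builds on their sampling idea, but it must also withstand a large violation of the stretch.

\section{Preliminaries}

The input consists of a metric space $(V,\dist)$ with $n$ points, a graph $G$ on $V$, and a budget $k\ge1$. In the plane, edges may cross. For a graph $H$ on $V$ we write $\dist_H$ for its shortest path distance and $\dil(H)=\max_{u\ne v}\dist_H(u,v)/\dist(u,v)$. Logarithms are to base $2$.

\mysubpara{Approximation.} We let $\opt=\min\{\dil(G\cup S):|S|\le k\}$ and assume that it is finite. An algorithm \emph{achieves ratio $\alpha$ with $m$ edges} if it finds $S$ with $|S|\le m$ and $\dil(G\cup S)\le\alpha\cdot\opt$. Note that $\opt$ always refers to the budget $k$.

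\mysubpara{Spanners.} A $2$-spanner of $W\subseteq V$ is a graph on $W$ with dilation at most $2$. In a metric of doubling dimension at most $\ddim$, one can compute in polynomial time a $2$-spanner of any $W$ with at most $c_0|W|$ edges, where $c_0=2^{O(\ddim)}$~\cite{CGMZ05,HM06}. In the plane, the Delaunay triangulation gives $c_0=3$~\cite{Xia13}.

\mysubpara{Projection games.} A \emph{projection game} consists of a bipartite graph $(X,Y,E)$ without isolated vertices, a non-empty alphabet $\Sigma_v$ for every vertex $v$, and a map $\pi_e\colon\Sigma_x\to\Sigma_y$ for every edge $e=xy$. A labelling $\varphi$ \emph{satisfies} $e$ if $\pi_e(\varphi(x))=\varphi(y)$. The game is \emph{satisfiable} if some labelling satisfies all edges. We use two standard consequences of the PCP theorem~\cite{ALMSS98}.

\begin{theorem}[\cite{Fei98,Raz98}]\label{thm:pcp}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
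\item There is a constant $\gamma\in(0,1)$ such that it is NP-hard to distinguish satisfiable games from games in which every labelling violates more than $\gamma|E|$ edges. This holds for games with degree $3$ in $X$, degree $5$ in $Y$, and alphabets of size at most $7$.
\item For every $\delta\in(0,1/2]$, a 3SAT formula of size $N$ can be turned in time $N^{O(\log(1/\delta))}$ into a game on a regular graph with alphabets of size $\delta^{-O(1)}$. If the formula is satisfiable, so is the game. Otherwise every labelling satisfies at most $\delta|E|$ edges.
\end{enumerate}
\end{theorem}

Part (ii) is usually stated for biregular graphs. Replacing every vertex of $X$ by $|Y|$ copies and every vertex of $Y$ by $|X|$ copies makes the graph regular and preserves the value of the game.

\section{Technical overview}

Three examples explain both our lower bounds and our algorithm.

\begin{description}
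\item[Greedy upper bound~\cite{GW22}:] Keep adding an edge for the closest pair whose dilation is far above $\opt$. In an optimal solution, each such pair is joined by a short path, which uses some subset of the $k$ optimal edges. Among $k+1$ subsets, some cancel modulo $2$. This produces a cycle through at most $k+1$ greedy edges that avoids the optimal edges, and so the last of these greedy edges was not needed. The ratio is $O(k)$ because the cycle may be that long.

\item[One rail:] Let $G$ contain a path of $R$ unit edges from $p$ to $q$, the \emph{rail}. Right beside it, place a \emph{chain} of $R$ isolated unit edges leading from $p$ to $q$, with tiny gaps between them and at both ends. Closing all gaps takes $R+1$ edges. With $R$ edges we can instead attach each edge of the chain to the rail, and every gap is still bridged by a path of length $O(1)$.

\item[Two rails:] Now let there be two rails from $p$ to $q$, side by side. With $R$ edges we cannot create any new cycle. So if the chain changes rails in the middle, some gap is bridged by a path of length $\Omega(R)$. The chain thus stores a choice that survives a loss of a factor $\Omega(R)$ in the dilation. It costs $R$ edges, and one more edge destroys it.
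\end{description}

For Theorem~\ref{thm:main} we build one rail for every locally valid choice in a projection game, and one chain for every vertex and every edge of the game. All of them lie in one thin strip, and the horizontal coordinate prevents a chain from turning back. A game of size $\mu$ gives $k=\mu R$ and a gap proportional to $R$, and we are free to choose $R$ much larger than $\mu$. For Theorem~\ref{thm:tree} the rails are movable. The tree must arrange them in some order, and chains test that this order is a subsequence of given words.

The algorithm refines the greedy argument. If we measure every greedy edge at its own scale, then the cycles above all live in one graph of total weight $O(k)$. With $\ell$ surplus edges this graph has a cycle of weight $O((k/\ell)\log\ell)$. The logarithm is only needed where the graph expands quickly. The algorithm can recognize such places, as many of its own edges are close together there. It places \emph{portals} at them and connects the portals by a spanner, which in a doubling metric costs $O(1)$ edges per portal.

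\mysubpara{Organization.} Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:alg} contains the algorithm. The two are independent. We conclude in Section~\ref{sec:conclusion}. The proof of Theorem~\ref{thm:general} is deferred to Appendix~\ref{apx}.

\section{Lower bounds}\label{sec:lower}

We first reduce the geometry of both planar constructions to a condition on designated pairs of points. We then prove Theorems~\ref{thm:main} and~\ref{thm:tree}, and outline the proof of Theorem~\ref{thm:general}.

\subsection{Twins and chains}

A \emph{layout} consists of a graph on $n$ vertices, a \emph{station} in $\mathbb Z^2$ for every vertex, and a partition of the vertices into \emph{classes}, such that the vertices of a class share their station. Two distinct vertices of one class are \emph{twins}. To \emph{tie} two vertices is to merge their classes; all classes start as singletons.

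Given an integer $K\ge n$, let $\eta=1/(4nK)$. Number the classes, and the vertices within each class, starting from $0$. Place vertex $i$ of class $j$ at its station plus $(0,\,j/(2n)+i\eta)$. All offsets lie in $[0,1/2)$. For a graph $H$ on these points, let $\gap(H)$ be the largest distance in $H$ between twins.

\begin{observation}\label{obs:twins}
If every class has at most $D+1$ vertices, then $\dil(H)\ge\gap(H)/(D\eta)$. If all distances in $H$ are at most $K$, then $\dil(H)\le\max\{\gap(H),1\}/\eta$.
\end{observation}
\begin{proof}
Twins are at distance between $\eta$ and $D\eta$. Any other two points are at distance at least $1/(2n)-n\eta\ge1/(4n)=K\eta$.
\end{proof}

A \emph{chain} along a sequence of stations $p_0,\dots,p_m$ consists of $m$ edges on $2m$ new vertices, which we call \emph{sticks}. The $i$th stick has its \emph{tail} at $p_{i-1}$ and its \emph{head} at $p_i$, and each head is tied to the next tail. The first tail is the \emph{start} of the chain and the last head is its \emph{end}. When we analyse a graph $H$, we fix a shortest path between any two twins, their \emph{twin path}. Following sticks and twin paths alternately gives a walk in $H$ along the chain.

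\subsection{Encoding a projection game by rails}

\begin{lemma}\label{lem:rails}
Let $(X,Y,E)$ be a projection game of maximum degree at most $D$, let $\mu=|X|+|Y|+|E|$, and let $R\ge10$ be even. In time polynomial in $R$ and the size of the game, one can construct a connected graph $G$ in the plane and a number $\theta$ such that the following holds for the budget $k=\mu R$.
\begin{enumerate}[label=(\alph*),nosep]
\item If the game is satisfiable, then $\opt\le\theta$.
\item If $|S|\le k+\ell$ and $\dil(G\cup S)\le\theta R/(30D)$, then some labelling violates at most $2D^2\ell$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We refer to the station $(j,0)$ as \emph{column} $j$. The \emph{base graph} $B$ has the following \emph{junctions}. For $x\in X$ and $a\in\Sigma_x$, there are $s_x$ in column $0$ and $(x,a)$ in column $R$. For $y\in Y$ and $b\in\Sigma_y$, there are $(y,b)$ in column $2R$ and $s_y$ in column $3R$. A \emph{rail} between two junctions is a path with one new vertex in every column between them. We add a rail
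\begin{itemize}[nosep]
\item from $s_x$ to every $(x,a)$,
\item from $(x,a)$ to $(y,\pi_e(a))$ for every $e=xy$ and $a\in\Sigma_x$, and
\item from every $(y,b)$ to $s_y$.
\end{itemize}
Next we add a chain $C_x$ along columns $0,\dots,R$ for every $x$, a chain $C_e$ along $R,\dots,2R$ for every $e$, and a chain $C_y$ along $2R,\dots,3R$ for every $y$. We tie $s_x$ to the start of $C_x$, and the end of $C_y$ to $s_y$. For $e=xy$, we tie the end of $C_x$ to the start of $C_e$, and the end of $C_e$ to the start of $C_y$. There are $k$ sticks, and classes have at most $D+1$ vertices.

Finally, we add an \emph{apex} in column $-R$ that is adjacent to all other vertices. This is the graph $G$. All distances in $G$ are at most $8R+2$, so we take $K=10nR$. Let $\theta=6/\eta$.

\mysubpara{Proof of (a).} Let $\varphi$ satisfy the game. Assign to $C_x$ the rail from $s_x$ to $(x,\varphi(x))$, to $C_e$ the rail from $(x,\varphi(x))$ to $(y,\varphi(y))$, and to $C_y$ the rail from $(y,\varphi(y))$ to $s_y$. The \emph{partner} of a chain vertex is the vertex of the assigned rail in the same column, and $s_x,s_y$ are their own partners. Join the tail of every stick to its partner, using $k$ edges. Sticks and rail edges are shorter than $5/4$, so every chain vertex is within distance $5/4+1/2+5/4=3$ of its partner. Twins have the same partner. Hence the gap is at most $6$, and Observation~\ref{obs:twins} gives (a).

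\mysubpara{Proof of (b).} Let $H=G\cup S$. By Observation~\ref{obs:twins}, $\gap(H)\le R/5$. So a twin path between points of column $j$ stays within $R/10$ columns of $j$. In particular it avoids the apex, which we now delete.

Every stick is still connected to $B$, by twin paths and other sticks. Contract $B$ to one node and each stick to one node. The edges of $S$ connect the resulting $k+1$ nodes. Let $S_0\subseteq S$ form a spanning tree on them, so $|S\setminus S_0|\le\ell$. The sticks and $S_0$ form a forest in which every tree contains exactly one vertex $v$ of $B$; we call this tree the \emph{bush} of $v$. We \emph{mark} $v$ if its bush contains an endpoint of an edge in $S\setminus S_0$. At most $2\ell$ vertices are marked. If $v$ is unmarked, then the only edges that leave its bush are the edges of $B$ at $v$.

Each vertex of $B$ has an \emph{owner}. In columns $0,\dots,R$, the owner is the $x$ such that the vertex lies on a rail from $s_x$. In the remaining columns, it is the $y$ such that the vertex lies on a rail ending in a junction $(y,b)$ or $s_y$. Call $x\in X$ \emph{clean} if no marked vertex is owned by $x$ or by a neighbour of $x$. At most $2D\ell$ vertices of $X$ are not clean. It therefore suffices to find a labelling that satisfies all edges at clean vertices.

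For $e=xy$, let $\omega_e$ be the walk from $s_x$ to $s_y$ along $C_x$, $C_e$ and $C_y$. Let $\omega_x$ be its prefix up to the end of $C_x$, and let $\omega_y$ be its suffix from the start of $C_y$. These two do not depend on $e$. Every point of $\omega_e$ lies on a twin path, and the twin paths are met in order of their columns. This has two consequences:
\begin{enumerate}[label=(\arabic*),nosep]
\item $\omega_e$ never falls more than $R/5$ columns behind a point it has already visited;
\item all visits of $\omega_e$ to column $R/2$ are in $\omega_x$, and all its visits to column $5R/2$ are in $\omega_y$.
\end{enumerate}

\begin{claim}\label{cl:trace}
Let $e=xy$ with $x$ clean. The vertices of $B$ on $\omega_e$, in order and without immediate repetitions, form a walk in $B$. The junctions it visits are exactly $s_x,(x,a),(y,\pi_e(a)),s_y$, for one label $a$.
\end{claim}
\begin{claimproof}
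Consider any walk in $B$ that starts in $s_x$ and obeys (1). To get from one junction to another it must traverse a whole rail, and by (1) it can only do so from left to right. So the junctions it visits form a prefix of a sequence $s_x,(x,a),(y',\pi_{xy'}(a)),s_{y'}$, where $y'$ is a neighbour of $x$. Every other vertex it visits is interior to a rail at one of these junctions. All these vertices are owned by $x$ or by its neighbours, and so they are unmarked.

If $\omega_e$ visits an unmarked vertex $v$ of $B$, then the next vertex of $B$ on $\omega_e$ is $v$ or a neighbour of $v$ in $B$. By induction, the vertices of $B$ on $\omega_e$ form a walk of the above kind and are all unmarked. This walk ends in $s_y$, so $y'=y$.
\end{claimproof}

Let $\varphi(x)=a$ if the last vertex of $B$ that $\omega_x$ visits in column $R/2$ lies on the rail from $s_x$ to $(x,a)$. Let $\varphi(y)=b$ if the first vertex of $B$ that $\omega_y$ visits in column $5R/2$ lies on the rail from $(y,b)$ to $s_y$. Choose any remaining labels arbitrarily.

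Let $e=xy$ with $x$ clean, and consider the walk and the label $a$ of Claim~\ref{cl:trace}. After its last visit to column $R/2$, this walk continues along its current rail to a junction in column $R$, which must be $(x,a)$. By (2), we get $\varphi(x)=a$. Symmetrically, its first visit to column $5R/2$ is on the rail leaving $(y,\pi_e(a))$, so $\varphi(y)=\pi_e(a)$. Thus $\varphi$ satisfies $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dilation of a graph in the plane can be estimated within any constant factor in polynomial time. So by Lemma~\ref{lem:rails}, an algorithm that achieves ratio $R/(60D)$ with $k+\ell$ edges distinguishes satisfiable games from games in which every labelling violates more than $2D^2\ell$ edges.

(a) We reduce from \textsc{Multicoloured Clique} with $\kappa$ colours, which is W[1]-hard~\cite{CFK15}. Let $Y$ be the set of colours, each labelled by the vertices of that colour. Let $X$ be the set of pairs of colours, each labelled by the edges between its two colours. We may assume that no alphabet is empty. A pair is adjacent to its two colours, and the projections map an edge to its endpoints. The game is satisfiable if and only if there is a multicoloured clique. We can take $D=\kappa$, and $\mu$ depends only on $\kappa$. Since $\alpha(k)=o(k)$, there is an even $R\ge10$ with $\alpha(\mu R)\le R/(60\kappa)$, and we find one by search. Then $k=\mu R$ is a computable function of $\kappa$, and the case $\ell=0$ gives a parameterized reduction.

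For the other two parts, we use the games of Theorem~\ref{thm:pcp}(i). Let $m=|E|$, so that $D=5$ and $m\le\mu\le2m$. Ratio $R/300$ is then NP-hard whenever $\ell\le\gamma m/50$ and $R$ is polynomial in $m$. Set $c=\gamma/120000$.

(b) Let $R$ be the largest even integer with $(2Rm)^\beta\le\gamma m/50$. For large $m$ we have $10\le R\le m^{1/\beta}$, and $\ell=k^\beta$ is small enough. As $2(R+2)m\le4k$, the maximality of $R$ gives $k^\beta\ge\gamma m/200$. Hence $ck^{1-\beta}\le c\cdot2Rm\cdot200/(\gamma m)=R/300$.

(c) Let $R$ be the largest even integer that is at most $\gamma/(100\eps)$. Then $R\ge\gamma/(200\eps)\ge10$. So $\ell=\eps k\le\gamma m/50$ and $c/\eps\le R/300$.
\end{proof}

\subsection{Completing paths to a spanning tree}

An instance of \textsc{Betweenness} consists of letters $1,\dots,m$ and a set of triples $(a,c,b)$ of distinct letters. The task is to find a permutation of the letters in which $c$ lies between $a$ and $b$ for every triple. This is NP-hard~\cite{Opa79}, and it has been used before to prove hardness for low-distortion embeddings~\cite{MS10}.

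We express the triples by words. For a set $A$ of letters, let $U_A$ consist of $m$ repetitions of the list of all letters outside $A$. It contains, as a subsequence, every word of length at most $m$ that avoids $A$. For a triple $(a,c,b)$, we put $U=U_{\{a,b,c\}}$ and define two \emph{test words}
\[
U\,a\,U\,b\,U\,c\,U\,b\,U\,a\,U\qquad\text{and}\qquad U\,b\,U\,a\,U\,c\,U\,a\,U\,b\,U .
\]
The only orderings of $a,b,c$ that are subsequences of both $abcba$ and $bacab$ are $acb$ and $bca$. Hence a permutation is a solution if and only if it is a subsequence of all test words.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $m\ge3$, and let $R\ge2$ be an integer. The \emph{ray} of letter $a$ is the sequence of stations $(jm,ja)$ for $j=0,\dots,R$, and its last station is the \emph{tip} of $a$. The \emph{tour} of $a$ runs along this ray from the origin to the tip and back. The tour of a word is the concatenation of the tours of its letters.

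The tip of $a$ is at distance at least $R/2$ from every station $(jm,jb)$ on the ray of a letter $b\neq a$. Indeed, either $(R-j)m\ge R/2$, or else $|Ra-jb|\ge R-(R-j)b\ge R/2$.

The graph $G$ is the disjoint union of the following paths.
\begin{itemize}[nosep]
\item Two single vertices $p$ and $q$ at the origin.
\item For every letter $a$, a \emph{rod}: a path with one vertex for each entry of the tour of $a$. Its ends $a^-$ and $a^+$ are at the origin, and its middle vertex $\tau_a$ is at the tip.
\item The sticks of several chains. A chain \emph{from $u$ to $v$ along a word} follows the tour of the word, with its start tied to $u$ and its end tied to $v$. For every letter $a$, we add a chain from $p$ to $a^-$ and a chain from $a^+$ to $q$, both along $U_{\{a\}}$. For every test word, we add a chain from $p$ to $q$ along it.
\item For every occurrence of a letter in the word of a chain, a \emph{whisker}: a path with one vertex for each station on the ray of that letter.
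\end{itemize}
Every edge has length at most $2m$. There are at most $D=4m^3$ chains, so classes have at most $D+1$ vertices. Moreover $n\le R\cdot m^{O(1)}$. We take $K=2mn$.

\mysubpara{From a permutation to a tree.} Let $a_1,\dots,a_m$ be a solution, and write $a_0^+=p$ and $a_{m+1}^-=q$. For $i=0,\dots,m$, add the edge $a_i^+a_{i+1}^-$ and call it \emph{joint} $i$. This gives a path from $p$ to $q$ through all rods. For every chain, the rods between its two ends spell a subsequence of its word; fix one such occurrence.

Now go through the word of each chain, keeping track of a current joint $i$, which initially contains the vertex tied to the start of the chain. If a letter belongs to the fixed subsequence, its tour follows the next rod, and we advance to the next joint. Otherwise we attach the origin vertex of its whisker to $a_i^+$, and the tour follows this whisker out and back. In both cases each stick runs alongside an edge of a rod or whisker, and we call the ends of that edge the \emph{partners} of the ends of the stick. Join the tail of each stick to its partner, and attach all unused whiskers to $p$ at the origin. Every whisker and every stick was attached by a single edge, so we obtain a spanning tree $T\supseteq G$.

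All edges of $T$ have length at most $2m$, so all distances in $T$ are at most $K$. Every chain vertex is within distance $4m+1/2$ of its partner. Let $p$, $q$ and the ends of rods be their own partners. The partners of two twins either coincide, or both lie in or are attached to the same joint, in which case their distance in $T$ is at most $1$. So $\gap(T)\le8m+2\le9m$ and $\dil(T)\le9m/\eta$.

\mysubpara{From a tree to a permutation.} Let $T\supseteq G$ be a spanning tree with $\gap(T)<R-1$. A twin path at a station on the ray of $b\ne a$, including the origin, cannot visit $\tau_a$, as it would have length at least $2(R/2-1/2)$. Hence the walk along a chain visits $\tau_a$ only strictly inside a tour of $a$.

The rod of $a$ is a path in $T$, so $\tau_a$ separates $a^-$ from $a^+$. The two chains along $U_{\{a\}}$ connect $p$ to $a^-$ and $a^+$ to $q$ without visiting $\tau_a$. Thus $\tau_a$ separates $p$ from $q$. It follows that the $pq$-path in $T$ visits all the vertices $\tau_a$, and their order defines a permutation. Every walk from $p$ to $q$ in $T$ makes its first visits to these vertices in the same order. Applying this to the chain along a test word shows that the permutation is a subsequence of that word. So it is a solution.

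If there is no solution, then every spanning tree $T\supseteq G$ has $\dil(T)\ge(R-1)/(D\eta)$ by Observation~\ref{obs:twins}. The two cases differ by a factor $(R-1)/(36m^4)$. If $R$ is a sufficiently large power of $m$, depending on $\eps$, this factor exceeds $2n^{1-\eps}$.
\end{proof}

\subsection{General metrics}

The rails of Lemma~\ref{lem:rails} cost $R$ edges per constraint and are defeated by one more, so they say nothing about budgets of the form $fk$ with large $f$. Theorem~\ref{thm:general} needs a construction in which the constraints far outnumber the budget.

\begin{proof}[Proof sketch for Theorem~\ref{thm:general}]
Each vertex of a game buys one edge to one of its labels, and $G$ joins consistent labels. Each constraint is a pair of twins. The difficulty is that a path of $r$ edges can now wander from label to label. We therefore use tuples of game vertices, and let every constraint change only a small random set of coordinates, in the spirit of Khot's smooth label cover~\cite{Kho02}. After sampling few constraints as in~\cite{DKR16}, a short path between two twins leaves some tested coordinate undisturbed. That coordinate can be decoded. The full proof is in Appendix~\ref{apx}.
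\end{proof}

\section{The algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Its two parts use the same procedure with different parameters.

\subsection{Description of the algorithm}

Algorithm~\ref{alg:sweep} takes a guess $t\ge1$ for $\opt$, a slack $s\ge1$, and a threshold $\sigma$. It maintains a set $F$ of \emph{direct edges} and a set $W$ of \emph{portals}. While it processes a pair $u,v$, we write $\Delta=t\cdot\dist(u,v)$ and $H=G\cup F$. At this time, a point $x$ is
\begin{itemize}[nosep]
\item \emph{heavy} if at least $\sigma$ edges of $F$ have an endpoint within distance $s\Delta$ of $x$ in $H$, and
\item \emph{covered} if some portal is within distance $2s\Delta$ of $x$ in $H$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Greedy augmentation with portals.}\label{alg:sweep}
\begin{algorithmic}[1]
\Require Metric $(V,\dist)$, graph $G$, parameters $t,s,\sigma$
\Ensure A set of edges to add to $G$
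\State $F\gets\emptyset$, $W\gets\emptyset$
\For{each pair $u,v$ in non-decreasing order of $\dist(u,v)$}
  \State $\Delta\gets t\cdot\dist(u,v)$, $H\gets G\cup F$
  \If{$\dist_H(u,v)>s\Delta$}
    \For{$x=u$ and then $x=v$}
      \State \textbf{if} $x$ is heavy and not covered \textbf{then} add $x$ to $W$
    \EndFor
    \State \textbf{if} $u$ or $v$ is not covered \textbf{then} add $uv$ to $F$
  \EndIf
\EndFor
\State \textbf{return} $F$ together with a $2$-spanner of $W$
\end{algorithmic}
\end{algorithm}

For $\sigma=\infty$ there are no portals, and this is the greedy algorithm of~\cite{ADDJS93,GW22,BBGW24}. Connecting a few representatives by a spanner is an idea from~\cite{ABC08}, and selecting them at increasing radii resembles Plesn\'ik's rule for weighted centres~\cite{Ple87}.

\subsection{Correctness}

We bound the dilation, the number of portals, and the number of direct edges, in this order.

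\begin{lemma}[Dilation]\label{lem:dilation}
The augmented graph has dilation at most $14st$.
\end{lemma}
\begin{proof}
After a pair $u,v$ has been processed, either it is joined in $G\cup F$ by a path of length at most $s\Delta$, or both points are covered, by portals $x$ and $y$. In the second case $\dist(x,y)\le4s\Delta+\dist(u,v)\le5s\Delta$. The path from $u$ to $x$, through the spanner to $y$, and on to $v$ then has length at most $14s\Delta$.
\end{proof}

\begin{lemma}[Portals]\label{lem:portals}
We have $|W|\le2|F|/\sigma$.
\end{lemma}
\begin{proof}
Associate with each portal the ball of radius $s\Delta$ around it in $H$, at the time it is chosen. Since $\Delta$ never decreases and $H$ only gains edges, the ball of an earlier portal $x$ is contained in the current ball of radius $s\Delta$ around $x$. A new portal is further than $2s\Delta$ from $x$. Hence the balls are pairwise disjoint. Each of them meets at least $\sigma$ edges of $F$, and an edge has only two endpoints.
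\end{proof}

The next lemma is the core of the analysis. Its first step is the parity argument of~\cite{GW22}. Bounding the number of greedy edges through the girth of an auxiliary graph follows~\cite{ADDJS93,BBGW24}. Our auxiliary graph has far fewer than $k$ vertices, which is what gives leading constant $1$.

\begin{lemma}[Direct edges]\label{lem:direct}
Let $t\ge\opt$, and suppose that the algorithm adds at least $M$ direct edges. Let $\lambda\ge1$ be real and $\rho\ge1$ be an integer such that
\[
s\ge3\lambda(2\rho+1)\qquad\text{and}\qquad2^\rho\ge\min\{\sigma,\,4M/\lambda\}.
\]
Then $M\le k+8M/\lambda$.
\end{lemma}

\begin{proof}
Let $f_i=u_iv_i$, for $i=1,\dots,M$, be the first $M$ direct edges in order, and let $\Delta_i=t\cdot\dist(u_i,v_i)$. Let $H_i=G\cup\{f_1,\dots,f_{i-1}\}$. By the rules of the algorithm,
\begin{enumerate}[label=(\arabic*),nosep]
\item $\dist_{H_i}(u_i,v_i)>s\Delta_i$, and
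\item $u_i$ and $v_i$ were not both heavy when $f_i$ was added.
\end{enumerate}
Let $S^*$ be an optimal solution with no edge in $G$. Let $P_i$ be a shortest $u_iv_i$-path in $G\cup S^*$. Its length is at most $\Delta_i$.

\mysubpara{Rescaling.} We build a weighted multigraph on $V$ in $M$ rounds. In round $i$, we first add a new copy of every edge $e$ of $G$ on $P_i$, with weight equal to the length of $e$ divided by $\Delta_i$. Call the current graph $Q_i$. We then add $f_i$ with weight $1$. The total weight after all rounds is at most $2M$. The values $\Delta_i$ do not decrease, and $\dist(u_i,v_i)\le\Delta_i$. Therefore
\begin{equation}\label{eq:scale}
\dist_{H_i}(x,y)\le\Delta_i\cdot\dist_{Q_i}(x,y)\qquad\text{for all }x,y\in V.\tag{$*$}
\end{equation}
In particular, $\dist_{Q_i}(u_i,v_i)>s$ by (1).

Call $f_i$ \emph{closing} if $u_i$ and $v_i$ are connected in $Q_i$. Let $z_i\in\mathbb F_2^{S^*}$ record which edges of $S^*$ lie on $P_i$. Suppose that $z_i=\sum_{j\in J}z_j$ for some $J\subseteq\{1,\dots,i-1\}$. Add, modulo $2$, the path $P_i$ and the closed walks formed by $P_j$ and $f_j$ for $j\in J$. The edges of $S^*$ cancel. What remains is a set of edges of $Q_i$ in which exactly $u_i$ and $v_i$ have odd degree, so $f_i$ is closing. The vectors of the non-closing edges are thus linearly independent, and at least $M-k$ edges are closing.

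\mysubpara{Choosing centres.} Go through the closing edges $f_i$ in order, and through both endpoints $x$ of each. If an existing centre is within distance $\lambda$ of $x$ in $Q_i$, assign this endpoint to it. Otherwise make $x$ a new centre and assign the endpoint to $x$.

A new centre $x$ has a path in $Q_i$ to the other endpoint of $f_i$, and this path has weight more than $s\ge\lambda$. Viewing edges as intervals, let $x$ claim the initial piece of weight $\lambda/2$ of this path. An earlier centre is further than $\lambda$ from $x$ in $Q_i$, and its piece also lies in $Q_i$. So the claimed pieces are disjoint, and there are at most $4M/\lambda$ centres.

Let $A$ be the multigraph on the centres that has, for each closing edge, an edge between the centres of its two endpoints. For $i<j$, the edge of $A$ given by $f_i$ corresponds to a walk of weight at most $2\lambda+1$ in $Q_j$. Consider a cycle of $A$ with $g\ge1$ edges, and let $f_j$ be the last of them. Going around the cycle the other way gives
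\[
s<\dist_{Q_j}(u_j,v_j)\le2\lambda+(g-1)(2\lambda+1)\le3\lambda g .
\]
Hence $g>2\rho+1$. In particular, $A$ has no loops or parallel edges.

\mysubpara{Counting.} Suppose that $M-k>8M/\lambda$. Then $A$ has more than twice as many edges as vertices. Repeatedly deleting vertices of degree at most $2$ leaves a non-empty subgraph $A'$ of minimum degree at least $3$. Let $f_j$ be the last edge of $A'$.

Run a breadth-first search to depth $\rho$ in $A'-f_j$, starting from the centre of $u_j$. As $A$ has no cycle with at most $2\rho+1$ edges, the search never reaches the centre of $v_j$, and every vertex at depth less than $\rho$ has at least two children. So the search tree has more than $2^\rho$ vertices and at least $2^\rho$ edges. There are at most $4M/\lambda$ centres, so $2^\rho<4M/\lambda$, and our assumption gives $2^\rho\ge\sigma$.

Every edge of the search tree is some $f_i$ with $i<j$. One of its endpoints is within distance $2\lambda+(\rho-1)(2\lambda+1)\le s$ of $u_j$ in $Q_j$. By~\eqref{eq:scale}, the point $u_j$ was heavy when $f_j$ was added. The same argument applies to $v_j$, which contradicts (2).
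\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We choose $s$ and $\sigma$ so that Algorithm~\ref{alg:sweep} returns at most $k+\ell$ edges whenever $t\ge\opt$.

(a) Let $\sigma=\infty$ and $M=k+\ell+1$. Put $\lambda=9M/(\ell+1)$, $\rho=\lceil\log(\ell+2)\rceil$ and $s=3\lambda(2\rho+1)$. Then $2^\rho\ge4M/\lambda$. If there were $M$ direct edges, Lemma~\ref{lem:direct} would give $M\le k+\frac89(\ell+1)<M$. So $|F|\le k+\ell$ and $W=\emptyset$. Here $s=O\bigl(\frac k{\ell+1}\log(\ell+2)\bigr)$.

(b) Let $\sigma=\lceil8c_0k/\ell\rceil$, $\ell'=\lfloor\ell/2\rfloor$ and $M=k+\ell'+1$. Put $\lambda=9M/(\ell'+1)$, $\rho=\lceil\log\sigma\rceil$ and $s=3\lambda(2\rho+1)$. As before, Lemma~\ref{lem:direct} gives $|F|\le k+\ell'\le2k$. By Lemma~\ref{lem:portals}, the spanner has at most $c_0\cdot4k/\sigma\le\ell/2$ edges. Here $s=O\bigl(\frac k\ell(\ddim+\log\frac{2k}\ell)\bigr)$.

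In both cases we try $t=1,2,4,\dots$ and return the first output with at most $k+\ell$ edges. This happens for some $t\le2\cdot\opt$, so the ratio is at most $28s$ by Lemma~\ref{lem:dilation}. Each run consists of $O(n^2)$ shortest path computations and one spanner construction. Since $\opt$ is at most $n$ times the ratio of the largest to the smallest distance, the number of runs is polynomial in the input size.

For the last statement of the theorem, take $\ell=\lfloor\eps k\rfloor$. If $\ell\ge1$, then $k/\ell=O(1/\eps)$ and we apply (b). If $\ell=0$, then (a) gives ratio $O(k)=O(1/\eps)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

With exactly $k$ edges, the best ratio for minimum dilation graph augmentation is $\Theta(k)$, both in the plane and in general metrics, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$. With $(1+\eps)k$ edges, the ratio in the plane drops to a constant between $\Omega(1/\eps)$ and $O(\eps^{-1}\log\eps^{-1})$.

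Two gaps remain. We do not know whether the factor $\log\eps^{-1}$ is necessary. For general metrics and $O(k)$ edges, the ratio lies between $\log^{1/4}n$ and $O(\log k)$, and we made no attempt to optimize the exponent $1/4$.

Our lower bounds rely on the edges of $G$, so they do not apply to the empty graph studied in~\cite{dBCKNW26}. We have also allowed these edges to cross. It would be interesting to know whether a sublinear ratio is possible when $G$ is a connected plane graph.

\begin{thebibliography}{99}\small
\bibitem{ADDJS93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{ABC08} B.~Aronov, M.~de Berg, O.~Cheong, J.~Gudmundsson, H.~Haverkort, M.~Smid, and A.~Vigneron. Sparse geometric graphs with small dilation. \emph{Comput. Geom.} 40, 2008.
\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
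\bibitem{BFGIJS25} A.~Banik, F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Jana, and S.~Saurabh. Multivariate exploration of metric dilation. arXiv:2501.04555, 2025.
\bibitem{dBCKNW26} S.~de Berg, J.~Conradi, P.~Kramer, A.~Nusser, and S.~Wong. A sublinear approximation algorithm for minimum dilation trees in the plane. arXiv:2609.08990, 2026.
\bibitem{BBGW24} K.~Buchin, M.~Buchin, J.~Gudmundsson, and S.~Wong. Bicriteria approximation for minimum dilation graph augmentation. In \emph{ESA}, 2024. arXiv:2407.04614.
\bibitem{CGMZ05} T.-H.~H. Chan, A.~Gupta, B.~M. Maggs, and S.~Zhou. On hierarchical routing in doubling metrics. In \emph{SODA}, 2005.
\bibitem{CHL08} O.~Cheong, H.~Haverkort, and M.~Lee. Computing a minimum-dilation spanning tree is NP-hard. \emph{Comput. Geom.} 41, 2008.
\bibitem{CFK15} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
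\bibitem{DKR16} M.~Dinitz, G.~Kortsarz, and R.~Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. \emph{ACM Trans. Algorithms} 12, 2016.
\bibitem{Epp00} D.~Eppstein. Spanning trees and spanners. In \emph{Handbook of Computational Geometry}. Elsevier, 2000.
\bibitem{FGG08} M.~Farshi, P.~Giannopoulos, and J.~Gudmundsson. Improving the stretch factor of a geometric network by edge augmentation. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
\bibitem{GKKKM10} P.~Giannopoulos, R.~Klein, C.~Knauer, M.~Kutz, and D.~Marx. Computing geometric minimum-dilation graphs is NP-hard. \emph{Int. J. Comput. Geom. Appl.} 20, 2010.
\bibitem{GW22} J.~Gudmundsson and S.~Wong. Improving the dilation of a metric graph by adding edges. \emph{ACM Trans. Algorithms} 18, 2022. arXiv:2007.12350.
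\bibitem{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{HR25} S.~Har-Peled and E.~W. Robson. Improving the average dilation of a metric graph by adding edges. arXiv:2506.04246, 2025.
\bibitem{Kho02} S.~Khot. Hardness results for coloring 3-colorable 3-uniform hypergraphs. In \emph{FOCS}, 2002.
\bibitem{MS10} J.~Matou\v{s}ek and A.~Sidiropoulos. Inapproximability for metric embeddings into $\mathbb R^d$. \emph{Trans. Amer. Math. Soc.} 362, 2010.
\bibitem{NS07} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.
\bibitem{Opa79} J.~Opatrny. Total ordering problem. \emph{SIAM J. Comput.} 8, 1979.
\bibitem{Ple87} J.~Plesn\'ik. A heuristic for the $p$-center problem in graphs. \emph{Discrete Appl. Math.} 17, 1987.
\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
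\bibitem{WN10} C.~Wulff-Nilsen. Computing the dilation of edge-augmented graphs in metric spaces. \emph{Comput. Geom.} 43, 2010.
\bibitem{Xia13} G.~Xia. The stretch factor of the Delaunay triangulation is less than 1.998. \emph{SIAM J. Comput.} 42, 2013.
\end{thebibliography}

\appendix
\section{Omitted proofs}\label{apx}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an integer $g\ge2$ and a 3SAT formula of size $N$. For a large absolute integer constant $C$, set
\begin{gather*}
r=8g,\qquad D=Cg^5,\qquad p=2^{-32r},\qquad\beta=(64D)^{2r+1},\\
b=\lceil\log(6\beta/p)\rceil,\qquad h=16rb,\qquad L=12g\beta/p,\qquad\delta=p/(3bL^2).
\end{gather*}
Apply Theorem~\ref{thm:pcp}(ii) with this $\delta$. Let $\mathcal V$ be the vertex set of the game, and let $q\ge2$ be its largest alphabet size. Labels of two adjacent vertices are \emph{consistent} if they satisfy the edge between them. The quantities $b$, $\log(1/\delta)$ and $\log q$ are all $O(g\log D)$, and $h=O(g^2\log D)$. So if $C$ is large enough, then
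\begin{equation}\label{eq:D}
D\ge4g(r+2)\qquad\text{and}\qquad D\ge4gh\log q.\tag{$\dagger$}
\end{equation}

\mysubpara{Sampling links.} A \emph{tuple} is an element of $\mathcal V^h$, and $k=|\mathcal V|^h$ is the number of tuples. A random \emph{link} $(u,v,I)$ is obtained as follows. Choose a tuple $u$ and a set $I$ of $b$ coordinates, independently and uniformly. Obtain $v$ from $u$ by replacing each $u_i$ with $i\in I$ by an independent, uniformly random neighbour. We say that the link \emph{moves} the coordinates in $I$. As the game graph is regular, $(u,v,I)$ and $(v,u,I)$ have the same distribution. So $v$ is also uniform and independent of $I$.

Sample $M=Dk$ links independently, and view them as a multigraph on the tuples. Let $\Gamma$ be obtained by discarding every link with an end of degree more than $64D$. An end of a given link has expected degree at most $1+2D\le3D$. By Markov's inequality, the link is discarded with probability at most $3/32$. Hence $\Gamma$ has at least $M/2$ links with probability at least $13/16$.

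\mysubpara{The instance.} There are four kinds of points:
\begin{itemize}[nosep]
\item the tuples $u$;
\item a \emph{label point} $(u,a)$ for every tuple $u$ and every $a\in\prod_i\Sigma_{u_i}$;
\item two \emph{twins} $e^-$ and $e^+$ for every link $e=(u,v,I)$ of $\Gamma$;
\item an apex.
\end{itemize}
The \emph{position} of $u$, of $(u,a)$, and of both twins of $(u,v,I)$ is $u$. The twins of a link are at distance $1/r$. The apex is at distance $r+1$ from all other points. Any other two distinct points, with positions $w$ and $w'$, are at distance $1+\min\{r,\dist_\Gamma(w,w')\}$, where $\dist_\Gamma$ counts links. This is a metric, as every point has at most one twin and twins share their position.

In $G$, the apex is adjacent to all other points. For every link $e=(u,v,I)$ of $\Gamma$, the graph $G$ contains the edges $e^-u$ and $e^+v$. It also contains a \emph{label edge} between $(u,a)$ and $(v,a')$ whenever $a_i=a_i'$ for all $i\notin I$, and $a_i,a'_i$ are consistent for all $i\in I$. The budget is $k$. The instance can be built in time $2^{O(g^3\log^2g\,\log N)}$, which also bounds $n$.

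\mysubpara{Satisfiable formulas.} Let $\varphi$ satisfy the game. Join every tuple $u$ to the label point $(u,a)$ with $a_i=\varphi(u_i)$. The twins of any link are then joined by a path of length $1+1+2+1+2=7$. Every other pair is at distance at least $1$, and has a path of length at most $2r+2$ through the apex. So $\opt\le7r$.

\mysubpara{Unsatisfiable formulas.} We show that, with probability at least $2/3$, every set $S$ of at most $gk$ edges leaves some pair of twins at distance more than $r$. Then $\dil(G\cup S)>r^2>g\cdot7r$.

Let $Z$ be a set of label points, and let $\Gamma_0$ be a multigraph of links. We say that $(Z,\Gamma_0)$ \emph{explains} a link $(u,v,I)$ if one of the following holds.
\begin{enumerate}[label=(E\arabic*),nosep]
\item There are two walks in $\Gamma_0$ of at most $2r$ links each, starting in $u$ and in $v$ and using at most $r$ distinct links each, such that every coordinate in $I$ is moved by one of their links.
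\item There are $i\in I$ and $(w,a),(w',a')\in Z$ such that $\dist_{\Gamma_0}(u,w)\le r$, $\dist_{\Gamma_0}(v,w')\le r$, $w_i=u_i$, $w'_i=v_i$, and the labels $a_i,a'_i$ are consistent.
\end{enumerate}
Both conditions remain true if links are added to $\Gamma_0$.

\begin{claim}\label{cl:explain}
Suppose that $\Gamma$ has at least $M/2$ links, that $|S|\le gk$, and that all twins are within distance $r$ in $G\cup S$. Let $Z$ be the set of label points that are endpoints of $S$. Then at least $M/4$ links $e$ of $\Gamma$ are explained by $(Z,J_e)$, for some set $J_e$ of at most $r$ other links of $\Gamma$.
\end{claim}
\begin{claimproof}
For every edge of $S$ of length at most $r$, fix a shortest path in $\Gamma$ between the positions of its endpoints. Call a link \emph{spoiled} if it lies on one of these paths, or if one of its twins is an endpoint of $S$. By~\eqref{eq:D}, at most $(r+2)gk\le M/4$ links are spoiled.

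Let $e=(u,v,I)$ be an unspoiled link of $\Gamma$. A shortest path from $e^-$ to $e^+$ avoids the apex. So it consists of the edge $e^-u$, a path $P$ from $u$ to $v$ that avoids $e^-$ and $e^+$, and the edge $ve^+$. We project $P$ to a walk in $\Gamma$ through the positions of its points. An edge of $G$ whose endpoints have different positions is replaced by a link that defines it, and an edge of $S$ is replaced by its fixed path. The walk has at most $r$ links, and it traverses $e$ only in place of label edges. Let $J_e$ be the set of its other links.

The traversals of $e$ cut the walk into pieces, each of which starts in $u$ or in $v$. The links of the pieces starting in $u$ form a connected subgraph, so they can be covered by one walk from $u$ that uses each of them twice. The same holds for $v$. So if every coordinate in $I$ is moved by a link of $J_e$, then (E1) holds.

Otherwise, let $i\in I$ be moved by no link of $J_e$. The $i$th coordinate of the position equals $u_i$ on the pieces starting in $u$, and $v_i\ne u_i$ on those starting in $v$. Thus $e$ is traversed an odd number of times. Some maximal run of consecutive label edges of $P$ therefore traverses $e$ an odd number of times. Both ends of this run lie in $Z$, because $P$ can enter or leave a label point only by a label edge or an edge of $S$. One end lies over a piece starting in $u$, and the other over a piece starting in $v$. Along the run, the $i$th label changes only on traversals of $e$, and then to a consistent label. Its image on the $Y$-side of the game edge $u_iv_i$ is hence the same throughout the run. So the two ends have consistent $i$th labels, and (E2) holds.
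\end{claimproof}

\begin{claim}\label{cl:prob}
Let the formula be unsatisfiable. Fix $Z$ with $|Z|\le2gk$, and $\Gamma_0$ with maximum degree at most $64D$. Then $(Z,\Gamma_0)$ explains a random link with probability at most $p$.
\end{claim}
\begin{claimproof}
At most $\beta$ walks of at most $2r$ links start in any given tuple. In (E1), one of the two walks moves at least half of $I$, and it moves at most $rb$ coordinates in total. The set $I$ is independent of $u$, and also of $v$. A union bound shows that (E1) has probability at most
\[
2\beta\cdot2^b(rb/h)^{b/2}=2\beta\cdot2^{-b}\le p/3 .
\]

Call a tuple \emph{crowded} if more than $L$ points of $Z$ have their position within distance $r$ of it in $\Gamma_0$. There are at most $2gk\beta/L$ crowded tuples. So $u$ or $v$ is crowded with probability at most $4g\beta/L=p/3$.

Now condition on $I$, fix $i\in I$, and condition on all other coordinates of $u$ and $v$ and on the side of the game that contains $u_i$. Then $u_iv_i$ is a uniformly random edge of the game. If $u$ is not crowded, then (E2) allows a list of at most $L$ labels $a_i$, and this list depends only on $u_i$. Give a crowded tuple the empty list, and treat $v$ in the same way. Choosing a random label from each non-empty list gives a labelling of the game. It satisfies $u_iv_i$ with probability at least $1/L^2$ whenever the two lists contain a consistent pair. So the lists contain such a pair with probability at most $L^2\delta$. Summing over $i\in I$ gives $bL^2\delta=p/3$.
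\end{claimproof}

Suppose that the assumptions of Claim~\ref{cl:explain} hold. Select each link independently with probability $1/(2r)$. Let $\mathcal K$ consist of the selected links $e$ from that claim for which no link of $J_e$ is selected. The expected size of $\mathcal K$ is at least $\frac M4\cdot\frac1{2r}\cdot\frac12=\frac M{16r}$, so we may fix a choice of at least this size.

Take the sampled links outside $\mathcal K$, and discard those with an end whose degree among these links exceeds $64D$. Call the result $\Gamma_{\mathcal K}$. It contains every link of $\Gamma$ outside $\mathcal K$. Thus $(Z,\Gamma_{\mathcal K})$ explains all links in $\mathcal K$.

It remains to bound the probability that such $Z$ and $\mathcal K$ exist. Fix a set $Z$ of at most $2gk$ label points, and fix $\mathcal K$ as a set of at least $M/(16r)$ sample indices. The links in $\mathcal K$ are independent of each other and of $\Gamma_{\mathcal K}$. By Claim~\ref{cl:prob}, they are all explained with probability at most $p^{M/(16r)}=2^{-2M}$. There are at most $2^M$ choices for $\mathcal K$. There are at most $kq^h$ label points, so by~\eqref{eq:D} the number of choices for $Z$ is at most
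\[
\Bigl(\frac{\mathrm e\,kq^h}{2gk}\Bigr)^{2gk}\le q^{2ghk}\le2^{M/2}.
\]
The total failure probability is at most $3/16+2^{-M/2}<1/3$, as required.

\mysubpara{Consequences.} A $(g,g)$-bicriteria approximation returns dilation at most $7gr$ if the formula is satisfiable. Otherwise it returns dilation more than $r^2=8gr$ with probability at least $2/3$. For constant $g$ the reduction takes polynomial time, which gives $\mathrm{NP}\subseteq\mathrm{BPP}$. For $g=\lceil\log^2N\rceil$ it takes quasi-polynomial time, and $\log n=O(g^3\log^2g\,\log N)\le g^4$ for large $N$. Hence $\log^{1/4}n\le g$, which proves the second statement.
\end{proof}

\end{document}
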